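\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\eval}{\mathsf{val}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\FIM}{\mathsf{FIM}}
\newcommand{\FG}{\mathsf{FG}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\mf}{\mathsf{f}}
\newcommand{\mz}{\mathsf{z}}

\begin{document}

\title{A dichotomy for compressed word problems\\ of inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
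\maketitle

\begin{abstract}
In the compressed word problem for a monoid, the two words to be compared are given by
straight-line programs. Lohrey proved that this problem is $\Pi^p_2$-complete for free inverse
monoids of finite rank at least two. This paper treats all quotients of free inverse monoids of
finite rank by finitely many relations between idempotents. It is shown that the compressed word
problem for such a quotient can be solved in polynomial time if its semilattice of idempotents has
finite breadth, and is $\Pi^p_2$-hard otherwise. Deciding which case holds is $\EXPTIME$-complete.
If the rank is at least two and all relations have the form $e=1$, then the problem is
$\Pi^p_2$-complete unless the quotient is the free group. Moreover, no other level of the polynomial
time hierarchy is skipped: for each of the classes $\Pi^p_k$ ($k\geq 2$) and $\Sigma^p_k$
($k\geq 3$), some quotient has a compressed word problem that is complete for it. Finally, it is
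shown that two generators and one relation suffice for $\PSPACE$-completeness.
\end{abstract}

\section{Introduction}

The {\em word problem} is undecidable for finitely presented monoids in general, so one looks for
classes of presentations where it can be solved and where its complexity can be understood. For
{\em inverse monoids}, the basic class of this kind was found by Margolis and Meakin \cite{MM93}. It
consists of the monoids $\FIM(\Gamma)/P$, where $\FIM(\Gamma)$ is the free inverse monoid on a
finite set $\Gamma$ and $P$ is a finite {\em idempotent presentation}, i.e., a finite set of
relations between idempotents. Munn \cite{Munn74} described the elements of $\FIM(\Gamma)$ by finite
trees, and the relations from $P$ act as rules that make these trees grow. The class contains free
groups, free inverse monoids, the bicyclic monoid, and the monoids with a single idempotent relator
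studied in \cite{BMM94}. Lohrey and Ondrusch \cite{LoOn07} showed that every member has its word
problem in logspace.

Differences between these monoids become visible in the {\em compressed word problem}, where the
input words are produced by {\em straight-line programs} (SLPs) and may be exponentially long. This
problem can be solved in polynomial time for free monoids \cite{Pla94} and free groups \cite{Loh06}.
The main theorem of Lohrey's paper \cite{Loh11} says that it is $\Pi^p_2$-complete for
$\FIM(\Gamma)$ if $|\Gamma|\geq 2$. The same paper gives a polynomial time algorithm for
$\FIM(\{a\})$, a $\PSPACE$ upper bound for every $\FIM(\Gamma)/P$, and one presentation that attains
this bound. We are not aware of later results for this class. Two questions suggest themselves. For
which presentations is the problem tractable? And are $\Ptime$, $\Pi^p_2$ and $\PSPACE$ the only
possibilities?

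Our first main result answers the first question (Thm.~\ref{thm:dichotomy}). The answer involves the
{\em breadth} of the semilattice of idempotents, a classical notion from lattice theory. The breadth
is at most $b$ if every product of idempotents equals the product of at most $b$ of its factors. If
$\FIM(\Gamma)/P$ has finite breadth, then its compressed word problem belongs to $\Ptime$. In all
other cases it is $\Pi^p_2$-hard. The criterion is effective: testing it for a given presentation is
$\EXPTIME$-complete.

For $|\Gamma|\geq 2$, the hard case includes every monoid without a least idempotent
(Prop.~\ref{prop:least}). From this we get the exact complexity for all idempotent presentations with
relations of the form $e=1$: the problem is $\Pi^p_2$-complete, with the free group as the only
exception (Thm.~\ref{thm:special}). The main theorem of \cite{Loh11} is the case with no relations.

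Our second main result answers the second question negatively, unless the polynomial time hierarchy
collapses. The dichotomy rules out $\NP$, $\coNP$ and $\Sigma^p_2$, and we show that {\em all} the
remaining classes $\Sigma^p_k$ and $\Pi^p_k$ occur (Thm.~\ref{thm:levels}). In the last part of the
paper we also obtain $\PSPACE$-completeness with two generators and one relation
(Thm.~\ref{thm:one-relation}). We do not determine the exact complexity for each individual
presentation of infinite breadth.

Several ideas come from earlier work. Automata on trees were applied to idempotent presentations in
\cite{MM93,LoOn07}. Our $\Pi^p_2$ lower bound abstracts the reduction of \cite{Loh11}, which marks
subset sums along a line. The pattern that detects infinite breadth resembles the criterion of Weber
and Seidl \cite{WS91} for infinite ambiguity of automata. For Thm.~\ref{thm:levels} we let an
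automaton read two superimposed compressed words, as in \cite{LohLeaf,Loh11}, and we use the link
between quantifier alternation on words and the polynomial time hierarchy known from leaf languages
\cite{BV98}. For groups, leaf languages were applied to compressed word problems in \cite{BFLW}.

\section{Preliminaries}

For a word $w$, we write $|w|$ for its length and $w[1,i]$ for its prefix of length $i$. NFA stands
for nondeterministic finite automaton. Our NFAs need no initial or final states. A language is
{\em $\Sigma_d$-definable} if it is defined by a prenex first-order sentence over the positions of a
word, with the order and the letter predicates, that has $d$ alternating quantifier blocks, the first
one existential. These languages are regular. They are closed under finite intersections and under
the quotients $L\mapsto\{w\mid \alpha w\beta\in L\}$.

\paragraph{\bf Complexity theory:}
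$\Sigma^p_k$ and $\Pi^p_k$ are the levels of the polynomial time hierarchy; see \cite{Papa94}.
Hardness refers to polynomial time many-one reductions, and to logspace reductions in the case of
$\Ptime$. We use quantified subset sum; for two quantifier blocks see also \cite{BKLPR02}.

\begin{lemma}\label{lem:subsetsum}
For every $k\geq 1$, the following problem is $\Sigma^p_k$-complete:

\noindent
INPUT: Binary coded vectors $\overline w_j\in\mathbb N^{\ell_j}$ ($1\leq j\leq k$) and a number
$0\leq t\leq S$, where $S$ is the sum of all entries of the vectors.

\noindent
QUESTION: Does $\Phi_k$ hold? Here $\overline x_j$ ranges over $\{0,1\}^{\ell_j}$, and
$$
\Phi_1=\Bigl(\exists\overline x_1:\sum_{j=1}^k\overline w_j\cdot\overline x_j=t\Bigr),
\qquad \Phi_{j+1}=\exists\overline x_{j+1}\,\neg\Phi_j .
$$
\end{lemma}

\begin{proof}
With a 3-CNF formula in place of the equation, the problem is $\Sigma^p_k$-complete
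\cite{Sto76,Wra76}. A clause is true if and only if its number of true literals plus two new bits
can be made equal to $3$. Put the new bits into $\overline x_1$, multiply the equation for the $i$-th
clause by $6^i$, and add all equations. Complementing variables makes the coefficients nonnegative.
If the resulting $t$ lies outside $[0,S]$, the instance is trivial.
\qed
\end{proof}

\section{Free groups}

Let $\Gamma$ be a finite alphabet and $\Sigma=\Gamma\cup\Gamma^{-1}$. A word over $\Sigma$ is
{\em reduced} if it has no factor $xx^{-1}$ with $x\in\Sigma$. We write $r(u)$ for the free reduction
of $u$, and we identify the free group $G=\FG(\Gamma)$ with the set of reduced words. The empty word
is $1$.

The Cayley-graph of $G$ has an $x$-labeled edge from $g$ to $gx$ for all $g\in G$ and $x\in\Sigma$.
By a {\em tree} we mean a nonempty connected set of nodes of this graph. A tree is {\em rooted} if it
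contains $1$, in which case it is closed under prefixes. For $Y\subseteq G$, let $\hull Y$ be the
smallest rooted tree that contains $Y$.

\section{Inverse monoids}

A monoid is {\em inverse} if every element $m$ has a unique $m^{-1}$ with $mm^{-1}m=m$ and
$m^{-1}mm^{-1}=m^{-1}$. Its idempotents commute \cite{Law98}. The {\em Munn tree} of $u\in\Sigma^*$
is $\MT(u)=\{r(u[1,i])\mid 0\leq i\leq|u|\}$. For a finite set $Y\subseteq G$ let
$e_Y=\prod_{y\in Y}yy^{-1}$. Then $r(e_Y)=1$ and $\MT(e_Y)=\hull Y$.

An {\em idempotent presentation} is a set $P$ of relations $e=f$ with $r(e)=r(f)=1$. All
presentations in this paper are finite. Each relation yields two {\em rules} $(E,F)$, where
$F=\MT(e)\cup\MT(f)$ and $E$ is $\MT(e)$ or $\MT(f)$. A tree $U$ is {\em closed} if $gE\subseteq U$
implies $gF\subseteq U$, for all $g\in G$ and all rules $(E,F)$. For a tree $T$, let
$\cl(T)=\cl_P(T)$ be the smallest closed tree that contains $T$. It is the union of all trees
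obtained from $T$ by applying rules, and $\cl(gT)=g\,\cl(T)$. The following theorem builds on work of
Munn \cite{Munn74} and Stephen \cite{Ste90}.

\begin{theorem}[\cite{MM93}]\label{thm:MM}
We have $u=v$ in $\FIM(\Gamma)/P$ if and only if $r(u)=r(v)$ and $\cl(\MT(u))=\cl(\MT(v))$.
\end{theorem}
Thus the idempotents of $M=\FIM(\Gamma)/P$ are the elements $e_Y$. We have $e_Ye_Z=e_{Y\cup Z}$, and
$e_Ye_Z=e_Y$ if and only if $Z\subseteq\cl\hull Y$. We write $Y\Rightarrow Z$ for the relation
$e_Y=e_{Y\cup Z}$. A tree $U$ is closed under it if and only if $g\hull Y\subseteq U$ always implies
$gZ\subseteq U$.

\paragraph{\bf Breadth:}
A family $(e_i)_{i\in I}$ of idempotents in an inverse monoid is {\em independent} if
$e_i\prod_{j\in J}e_j\neq\prod_{j\in J}e_j$ for all finite $J\subseteq I$ and all $i\in I\setminus J$.
The {\em breadth} of the monoid is the supremum of the sizes of finite independent families. We call
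$Y\subseteq G$ independent if $(yy^{-1})_{y\in Y}$ is independent in $M$. For finite $Y$, this means
that $y\notin\cl\hull{Y\setminus\{y\}}$ for all $y\in Y$.

\begin{lemma}\label{lem:prune}
Every finite $Y\subseteq G$ has an independent subset $Y'$ with $\cl\hull{Y'}=\cl\hull Y$. The
breadth of $M$ is the supremum of the sizes of finite independent subsets of $G$.
\end{lemma}

\begin{proof}
As long as some $y$ lies in $\cl\hull{Y\setminus\{y\}}$, delete it. This preserves the closure and
proves the first statement. Now let $e_{Y_1},\ldots,e_{Y_k}$ be independent, and apply the first
statement to $Y=Y_1\cup\cdots\cup Y_k$. If $|Y'|<k$, then $Y'$ is covered by fewer than $k$ of the
sets $Y_i$, and a factor of $e_{Y_1}\cdots e_{Y_k}$ can be omitted. Hence $|Y'|\geq k$.
\qed
\end{proof}

\begin{example}
No element of an independent set is a prefix of another one. So for $|\Gamma|=1$ the breadth is at
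most $2$, whatever $P$ is. In $\FIM(\{a,b\})$ the infinite set $\{a^ib\mid i\geq 0\}$ is independent.

Next let $\Gamma=\{a,b\}$, let $Z$ be the set of reduced words of length $2$, and take the relations
$Y\Rightarrow Z$ for all $Y\subseteq\Sigma$ with $|Y|=3$. The closed trees are $G$ and the trees
without nodes of degree at least $3$. Any three independent elements therefore generate the closure
$G$. So this monoid, which is not a group, has breadth at most $3$.
\end{example}

\section{Straight-line programs}

A {\em straight-line program} (SLP) $\dA$ is an acyclic context-free grammar with one production for
each nonterminal. Each nonterminal $X$ derives a single word $\eval(X)$, and $\eval(\dA)$ is the word
of the start nonterminal. We allow powers with binary coded exponents in productions, since repeated
squaring removes them. The {\em compressed word problem} for a monoid $M$ with a finite generating
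set is the following problem:

\medskip
\noindent
INPUT: Two SLPs over the generators, producing words $u$ and $v$.

\noindent
QUESTION: Is $u=v$ in $M$?

\begin{remark}\label{rem:SLP}
For words given by SLPs, the following tasks need only polynomial time:
\begin{enumerate}[(a)]
\item computing the length, and an SLP for the factor between two given positions;
\item testing equality \cite{Pla94}, and hence finding longest common prefixes by binary search;
\item computing an SLP for the free reduction \cite[Thms.~3.3 and~7.1]{Schl08};
\item finding the pairs of states of an NFA that are joined by a path with the given label (multiply
Boolean matrices along the SLP).
\end{enumerate}
In particular, ``$r(v)\in\MT(u)$'' is an $\NP$-property of SLPs for $u$ and $v$.
\end{remark}

\section{Compressed word problems for $\FIM(\Gamma)/P$}

\begin{theorem}\label{thm:dichotomy}
Let $P$ be an idempotent presentation and $M=\FIM(\Gamma)/P$.
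\begin{enumerate}[(a)]
\item If $M$ has finite breadth, then its compressed word problem can be solved in polynomial time
(and is $\Ptime$-complete if $|\Gamma|\geq 2$).
\item If $M$ has infinite breadth, then its compressed word problem is $\Pi^p_2$-hard.
\item It is $\EXPTIME$-complete to decide, given $\Gamma$ and $P$, whether $M$ has finite breadth.
\end{enumerate}
\end{theorem}
The proof needs four lemmas. The first one describes all closed trees by one NFA. Let $\mcA$ be an
NFA over $\Sigma$ with state set $Q\cup\{\bot\}$, where $\bot\notin Q$. A {\em run} on a rooted tree
$K$ is a map $\lambda:K\to Q\cup\{\bot\}$ such that $\lambda(1)\neq\bot$ and
$\lambda(w)\xrightarrow{x}\lambda(wx)$ is a transition for every reduced word $wx\in K$ with
$x\in\Sigma$.

\begin{lemma}\label{lem:automaton}
From $\Gamma$ and $P$ one can compute in exponential time an NFA $\mcA$ such that the following are
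equivalent for every rooted tree $K$ and every $S\subseteq K$:
\begin{itemize}
\item $S=U\cap K$ for some closed rooted tree $U$;
\item $S=\{w\in K\mid\lambda(w)\neq\bot\}$ for some run $\lambda$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
An {\em $x$-branch} ($x\in\Sigma$) is a finite rooted tree that contains $x$ and in which all
nonempty words start with $x$. The {\em branches of} a finite rooted tree $Z$ are the sets
$\{1\}\cup(Z\cap x\Sigma^*)$ for $x\in Z\cap\Sigma$. The {\em successors} of an $x$-branch $B$ are the
branches of $\{w\mid\text{the word }xw\text{ lies in }B\}$. If a tree $U$ contains $g$ and $gx$, then
\begin{equation}\label{eq:succ}
gB\subseteq U\iff gxB'\subseteq U\text{ for all successors }B'\text{ of }B .
\end{equation}
Let $\mcZ$ be the smallest set that is closed under successors and contains all $\{1,x\}$ and all
branches of the trees in the rules. Its size is polynomial. For $\sigma\subseteq\mcZ$ let
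$\out(\sigma)=\{x\mid\{1,x\}\in\sigma\}$. We call $\sigma$ a {\em type} if:
\begin{enumerate}[(T1)]
\item whenever $\sigma$ contains an $x$-branch, $x\in\out(\sigma)$;
\item for each rule $(E,F)$, if $\sigma$ contains all branches of $E$, then it contains all branches
of $F$.
\end{enumerate}
Say that a type $\sigma$ {\em fits} a type $\sigma'$ along $x$ if $x\in\out(\sigma)$ and $\sigma$
contains exactly those $x$-branches from $\mcZ$ all of whose successors lie in $\sigma'$. We put a
transition $\sigma\xrightarrow{x}\sigma'$ if $\sigma$ fits $\sigma'$ along $x$ and $\sigma'$ fits
$\sigma$ along $x^{-1}$. Repeatedly delete every type $\sigma$ that, for some $x\in\out(\sigma)$, has
no $x$-transition to a remaining type. Let $Q$ be the set of surviving types. Finally, add the
transitions $\sigma\xrightarrow{x}\bot$ for $x\notin\out(\sigma)$ and $\bot\xrightarrow{x}\bot$ for
all $x$. All this takes exponential time.

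Let $U$ be a closed rooted tree. Put $\lambda(g)=\{B\in\mcZ\mid gB\subseteq U\}$ for $g\in U$ and
$\lambda(g)=\bot$ otherwise. For $g\in U$, the set $\lambda(g)$ is a type, and
$x\in\out(\lambda(g))$ if and only if $gx\in U$. In that case
$\lambda(g)\xrightarrow{x}\lambda(gx)$ by \eqref{eq:succ}. So none of these types is ever deleted,
and $\lambda$ restricts to a run on $K$.

Conversely, let $\lambda$ be a run on $K$. Then $S=\{w\mid\lambda(w)\neq\bot\}$ is a rooted tree. We
enlarge it step by step. Whenever $g$ is in the current tree, $x\in\out(\lambda(g))$, and $gx$ is
missing, we add $gx$ and label it with the target of an $x$-transition from $\lambda(g)$ into $Q$. No
node of $K\setminus S$ is added, because a transition $\sigma\xrightarrow{x}\bot$ requires
$x\notin\out(\sigma)$. In the limit we get a rooted tree $U$ with $U\cap K=S$. For $g\in U$ we have
$gx\in U$ if and only if $x\in\out(\lambda(g))$, and then $\lambda(g)$ fits $\lambda(gx)$ along $x$.
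Induction on the height of $B\in\mcZ$, using (T1) and \eqref{eq:succ}, shows that $B\in\lambda(g)$ if
and only if $gB\subseteq U$. By (T2), $U$ is closed.
\qed
\end{proof}

\begin{lemma}\label{lem:test}
Fix $\Gamma$ and $P$. Given SLPs for elements $y_0,y_1,\ldots,y_k\in G$, one can check in polynomial
time whether $y_0\in\cl\hull{y_1,\ldots,y_k}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:automaton}, the answer is negative if and only if there is a run on
$K=\hull{y_0,\ldots,y_k}$ with $\lambda(y_0)=\bot$ and $\lambda(y_i)\neq\bot$ for $i\geq 1$. Compute
SLPs for the reduced words $y_i$. Cut $K$ at $1$, at the nodes $y_i$, and at their pairwise longest
common prefixes. This gives $O(k+1)$ paths, each labeled with a factor of some $y_i$. By
Remark~\ref{rem:SLP}, we can compute for each path the pairs of states that its label connects. One
bottom-up pass over the cut points then decides whether the run exists.
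\qed
\end{proof}
The next lemma shows that infinite breadth always has a periodic witness. A {\em comb} for $\mcA$
consists of states $p,q\in Q$ and nonempty words $u,v,t$ with the following properties. The words
$uvu$ and $ut$ are reduced, $v$ and $t$ start with different letters, and there are three runs on
$\hull{uv,ut}$ that take these values:
$$
\begin{array}{c|ccc}
 & \quad 1\quad & \quad uv\quad & ut\\ \hline
\text{first run} & p & p & \neq\bot\\
\text{second run} & p & q & \bot\\
\text{third run} & q & q & \neq\bot
\end{array}
$$

\begin{lemma}\label{lem:comb}
The following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has infinite breadth.
\item The NFA $\mcA$ from Lemma~\ref{lem:automaton} has a comb.
\item There are $y\in M$ and an idempotent $e\in M$ such that $(y^iey^{-i})_{i\geq 0}$ is
independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i). Assume (ii), and let $y=uv$ and $e=(ut)(ut)^{-1}$. All words $y^iut$ are
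reduced. The rooted tree $K=\bigcup_{i\geq 0}y^i\hull{uv,ut}$ is a chain of copies of $\hull{uv,ut}$,
where the copies $i$ and $i+1$ share only the node $y^{i+1}$. Fix $j\geq 0$. Use the first run on the
copies $i<j$, the second run on copy $j$, and the third run on the copies $i>j$. The result is a run
on $K$. By Lemma~\ref{lem:automaton}, some closed rooted tree contains all $y^iut$ with $i\neq j$,
but not $y^jut$. Hence $\{y^iut\mid i\geq 0\}$ is independent, which is (iii).

Now assume (i), and let $n$ be large. By Lemma~\ref{lem:prune}, there is a finite independent set $Y$
with $|Y|>|\Sigma|^n$. Its elements are the leaves of $\hull Y$, and each node has at most $|\Sigma|$
children. So some $y_0\in Y$ has prefixes $g_1,\ldots,g_n$, listed by increasing length, that have at
least two children in $\hull Y$. Choose $y_i\in Y$ whose longest common prefix with $y_0$ is $g_i$,
and let $x_i$ be the letter that follows $g_i$ in $y_0$. Lemma~\ref{lem:automaton}, applied to
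$\cl\hull{Y\setminus\{y_i\}}$, gives a run $\lambda_i$ on $\hull Y$. It has the value $\bot$ at
$y_i$, but at no node of $\hull{Y\setminus\{y_i\}}$.

Color each pair $i<j$ with $(\lambda_j(g_i),\lambda_i(g_j),x_i)$. The number of colors does not
depend on $n$. By Ramsey's theorem there are five indices, which we rename $1,\ldots,5$, such that
all pairs of them have the same color $(p,q,x)$. Write $g_3=g_2u$, $g_4=g_3v$, and $y_3=g_3t$ as
reduced words. Then $u,v,t$ are nonempty, $ut$ is reduced, and $v$ and $t$ start with different
letters. The word $u$ starts with $x_2=x_4$, and $uvx_4$ is a factor of $y_0$, so $uvu$ is reduced.
The restrictions of $\lambda_5$, $\lambda_3$, and $\lambda_1$ to $g_2\hull{uv,ut}$ are, after
translation, the three runs of a comb.
\qed
\end{proof}

\begin{lemma}\label{lem:hard}
Every finitely generated inverse monoid with property (iii) has a $\Pi^p_2$-hard compressed word
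problem.
\end{lemma}

\begin{proof}
For a finite nonempty set $A\subseteq\mathbb N$, let $e(A)=\prod_{i\in A}y^iey^{-i}$. By
independence, $e(A)e(B)=e(A)$ if and only if $B\subseteq A$. Since $y^{-j}y^j$ commutes with all
idempotents, we have $y^je(A)y^{-j}=e(A+j)$. Hence, for $A=c+\{0,w_1\}+\cdots+\{0,w_n\}$, the element
$e(A)$ is produced by the nonterminal $X_n$ of the SLP
$$
X_0\to y^cey^{-c},\qquad X_i\to X_{i-1}\,y^{w_i}X_{i-1}\,y^{-w_i}\quad(1\leq i\leq n).
$$
By Lemma~\ref{lem:subsetsum}, it is $\Pi^p_2$-hard to decide sentences
$\forall\overline x_2\exists\overline x_1:\overline w_1\cdot\overline x_1+\overline w_2\cdot\overline x_2=t$.
Let $s$ be the sum of the entries of $\overline w_2$, and put
$$
A=\{s+\overline w_1\cdot\overline x_1\mid\overline x_1\in\{0,1\}^{\ell_1}\},\qquad
B=\{t+s-\overline w_2\cdot\overline x_2\mid\overline x_2\in\{0,1\}^{\ell_2}\}.
$$
Both sets have the above form (for $B$, complement $\overline x_2$). The sentence holds if and only
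if $B\subseteq A$.
\qed
\end{proof}

\noindent
{\em Proof of Thm.~\ref{thm:dichotomy}.}
Statement (b) follows from Lemmas~\ref{lem:comb} and~\ref{lem:hard}.

For (a), let $b$ be the breadth. The empty word is easy to handle, so we assume that the input SLPs
are in Chomsky normal form. For each nonterminal $X$ we compute a set $I_X$ of at most $b$ binary
coded positions such that
$$
Y_X=\{r(\eval(X)[1,i])\mid i\in I_X\}\quad\text{satisfies}\quad\cl\hull{Y_X}=\cl(\MT(\eval(X))).
$$
If $X$ produces a letter, we start with $I_X=\{1\}$. If $X\to X'X''$, let $n=|\eval(X')|$ and
$g=r(\eval(X'))$, and start with $I_X=I_{X'}\cup\{n\}\cup(n+I_{X''})$. Then $\hull{Y_X}$ contains
$\hull{Y_{X'}}$ and $g\hull{Y_{X''}}$, and it is contained in
$\MT(\eval(X))=\MT(\eval(X'))\cup g\,\MT(\eval(X''))$. So it has the right closure. In both cases we
now delete redundant positions as in Lemma~\ref{lem:prune}, using Lemma~\ref{lem:test}. At most $b$
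positions remain. Every test concerns prefixes of words produced by the input SLPs, so the total time
is polynomial. Finally, we apply Thm.~\ref{thm:MM} to the two start nonterminals. This needs one test
in $G$ and at most $2b$ further calls of Lemma~\ref{lem:test}.

For $\Ptime$-hardness, note that $u=1$ in $G$ if and only if $u=uu$ in $M$. The compressed word
problem for $G$ is $\Ptime$-complete if $|\Gamma|\geq 2$ \cite{Loh06}.

For the upper bound in (c), we search for a comb. It consists of three paths in the product of three
copies of $\mcA$: a $u$-labeled path from $(p,p,q)$ to some triple $\tau$, a $v$-labeled path from
$\tau$ to $(p,q,q)$, and a $t$-labeled path from $\tau$ into $Q\times\{\bot\}\times Q$. The labels
must be reduced, and the other conditions involve only their first and last letters. Hence the search
takes time polynomial in the size of $\mcA$.

For the lower bound in (c), we use that it is $\EXPTIME$-complete to decide, given $\Gamma$, $P$ and
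uncompressed words $u,v$, whether $u=v$ in $\FIM(\Gamma)/P$ \cite{LoOn07}. If $r(u)\neq r(v)$, we
output $\FIM(\{a,b\})$. Otherwise we take four new generators $a,b,s,s'$, let $\Sigma'$ be the set of
all generators and their inverses, and add to $P$ the relations
$$
\emptyset\Rightarrow s\,\MT(u)\cup s'\,\MT(v),\qquad
s\,\MT(v)\cup s'\,\MT(u)\Rightarrow\Sigma'.
$$
Suppose that $u=v$ in $\FIM(\Gamma)/P$, and let $g$ be a node of a tree $U$ that is closed under all
relations. Then $U$ contains $gs\,\cl_P(\MT(u))$ and $gs'\,\cl_P(\MT(v))$. So the second relation
applies at $g$, and $U$ contains all neighbors of $g$. Thus $U$ is the whole free group, and the
breadth is $0$.

Suppose that $u\neq v$, say $\MT(v)\not\subseteq\cl_P(\MT(u))$, and let $A\subseteq\mathbb N$. Start
with $\{a^i\mid i\geq 0\}\cup\{a^ib\mid i\in A\}$ and attach $g\,\cl_P(\{1\})$ at each of its nodes
$g$. Then attach $gs\,\cl_P(\MT(u))$ and $gs'\,\cl_P(\MT(v))$ at every node $g$, including the nodes
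created in this process. Each maximal subtree with labels from $\Sigma$ is a translate of one of the
three attached trees. So the result is closed under $P$ and under the first new relation, and the
second one never applies. It contains $a^ib$ exactly for $i\in A$. Thus $\{a^ib\mid i\geq 0\}$ is
independent, and the breadth is infinite.
\qed

\section{Relations of the form $e=1$}

In rank at least two, finite breadth is a strong restriction.

\begin{proposition}\label{prop:least}
If $|\Gamma|\geq 2$ and $M=\FIM(\Gamma)/P$ has finite breadth, then some finite rooted tree has the
closure $G$. In other words, $M$ has a least idempotent.
\end{proposition}

\begin{proof}
Let $b$ be the breadth and $B_n$ the set of reduced words of length at most $n$. Choose $R$ at least
as large as the diameter of every tree in a rule, and let $D=\cl(B_R)$. We show that $D$ contains
every nonempty reduced word $w$.

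Let $x$ be the first letter of $w$. Since $|\Gamma|\geq 2$, there is an $\ell$ such that more than
$b$ reduced words of length $\ell$ end with $x$. Let $n=\ell-1+|w|$. By Lemma~\ref{lem:prune},
$B_n\subseteq\cl\hull Y$ for a set $Y$ with $|Y|\leq b$. Some reduced word $gx$ of length $\ell$ is
not a prefix of any element of $Y$. Let $C$ be the set of reduced words with prefix $gx$. Then
$U=(G\setminus C)\cup gD$ is a tree that contains $\hull Y$.

We claim that $U$ is closed. Let $(E,F)$ be a rule with $hE\subseteq U$. If $hF$ avoids $C$, then
$hF\subseteq U$. If $hF\subseteq C$, then $hE\subseteq gD$ and hence $hF\subseteq gD$. In the
remaining case $hF$ contains $g$, so $hF\subseteq gB_R\subseteq gD$. This proves the claim. It
follows that $B_n\subseteq U$. As $gw\in B_n\cap C$, we get $w\in D$.
\qed
\end{proof}

\begin{theorem}\label{thm:special}
Let $|\Gamma|\geq 2$ and let $P=\{e_1=1,\ldots,e_k=1\}$, $k\geq 0$, be an idempotent presentation.
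Then either $\FIM(\Gamma)/P$ is the free group $\FG(\Gamma)$, or its compressed word problem is
$\Pi^p_2$-complete.
\end{theorem}

\begin{proof}
Let $N$ be the submonoid of $G$ generated by the sets $\MT(e_i)$. Then $\cl(T)=TN$ for every tree
$T$, and in particular $N=\cl(\{1\})$. So $\MT(u)\subseteq\cl(\MT(v))$ holds if and only if for every
prefix $u'$ of $u$ there is a prefix $v'$ of $v$ with $r(v')^{-1}r(u')\in\cl(\{1\})$. By
Lemma~\ref{lem:test} and Thm.~\ref{thm:MM}, the compressed word problem belongs to $\Pi^p_2$.

By Thm.~\ref{thm:dichotomy}(b), it remains to show that finite breadth implies $N=G$.
Prop.~\ref{prop:least} gives $G=TN$ for a finite set $T$. Every translate $gN$ is then contained in
one of the finitely many sets $hN$ with $h\in T$. So some translate of $N$ is maximal under inclusion
among all translates, and hence every translate is. For $g\in N$ we have $N\subseteq g^{-1}N$, so
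$N=g^{-1}N$ and $g^{-1}\in N$. Thus $N$ is a subgroup of finite index, and it contains a positive
power of every $x\in\Sigma$. Since $N$ is a rooted tree, it contains $x$ itself. Hence $N=G$.
\qed
\end{proof}

\section{Complexities beyond $\Pi^p_2$}

By Thm.~\ref{thm:dichotomy}, no monoid $\FIM(\Gamma)/P$ has a compressed word problem that is
complete for $\NP$, $\coNP$, or $\Sigma^p_2$, unless the polynomial time hierarchy collapses. These
are the only exceptions.

\begin{theorem}\label{thm:levels}
For every $d\geq 1$ there are an alphabet $\Gamma$ and idempotent presentations $P_d$ and $P'_d$ such
that the compressed word problem is $\Pi^p_{d+1}$-complete for $\FIM(\Gamma)/P_d$ and
$\Sigma^p_{d+2}$-complete for $\FIM(\Gamma)/P'_d$.
\end{theorem}

\begin{proof}
The presentations will run an automaton along a line. The upper bounds need care, because the input
may contain automaton states at arbitrary places, and because the presence of a letter is only an
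$\NP$-property. We arrange that, wherever the automaton can run, it is also a $\coNP$-property.

\paragraph{\bf The automaton:}
Let $\Delta_1=\{0,1\}$ and $\Delta_2=\{0',1',\#_1,\ldots,\#_{d-1}\}$. A letter from
$\Delta_1\times\Delta_2$ is a {\em $j$-separator} if its second component is $\#_j$. Let $L_1$ be the
set of words over $\Delta_1\times\Delta_2$ that contain $(1,1')$. Let $L_{j+1}$ be the set of words
in which the factor between some two consecutive $j$-separators does not belong to $L_j$. By
induction, $L_j$ is $\Sigma_j$-definable. Put $L=L_d$.

Let $\mcB$ be the NFA whose states are the finitely many left quotients $\{w\mid\alpha w\in L\}$,
with a transition $q\xrightarrow{c}q'$ if $cq'\subseteq q$. Let $R$ be its state set and $q_0=L$. A
nonempty word $w$ labels a path from $q$ to $q'$ if and only if $wq'\subseteq q$. (For the ``if''
part, take the quotients of $q$ by the proper prefixes of $w$ as intermediate states.) This has two
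consequences:
\begin{itemize}
\item A word belongs to $L$ if and only if it labels a path from $q_0$ to a state that contains the
empty word.
\item The nonempty labels of paths from $q$ to $q'$ form a $\Sigma_d$-definable language, since
$\{w\mid wq'\subseteq q\}$ is a finite intersection of languages $\{w\mid\alpha w\beta\in L\}$.
\end{itemize}

\paragraph{\bf The presentations:}
Let $\Gamma$ be the disjoint union of $\{a\}$, $\Delta_1$, $\Delta_2$, $R$, and
$\{\ms,\mn,\mf,\mz\}$. The generators other than $a$ are called {\em markers}. A node $g$
{\em carries} the marker $m$ in a tree $U$ if $g,gm\in U$. The presentation $P_d$ consists of the
relations
\begin{align*}
\{c_1,c_2,aq'\}&\Rightarrow\{q\} &&\text{for each transition }q\xrightarrow{(c_1,c_2)}q'
\text{ of }\mcB,\\
\{m,a\ms\}&\Rightarrow\{\ms\} &&\text{for }m\in\{q_0,\mn\},\\
\{c,c'\}&\Rightarrow\{\mz\} &&\text{for }c\neq c'\text{ from the same }\Delta_i,\\
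\{\mz\}&\Rightarrow\Sigma\cup\Sigma\mz .
\end{align*}
The presentation $P'_d$ has the additional relation $\{\ms,\mf\}\Rightarrow\{\mz\}$. Below, $\cl$ and
$\cl'$ denote the closures for $P_d$ and $P'_d$.

A finite tree $T$ {\em clashes} if some node carries $\mz$ or two markers from the same $\Delta_i$.
Then $\mz$ spreads everywhere and $\cl(T)=G$. Suppose that $T$ does not clash. Call a node
{\em complete} if it carries a marker from $\Delta_1$ and one from $\Delta_2$ in $T$. A sequence of
complete nodes spells a unique word over $\Delta_1\times\Delta_2$. The first two kinds of relations
only attach markers from $R\cup\{\ms\}$ to nodes of $T$. The new leaves carry no markers and have no
$a$-edges, so no relation applies at them. Hence $\cl(T)$ is finite and is described as follows:
\begin{enumerate}[(C1)]
\item $g$ carries $q\in R$ in $\cl(T)$ if and only if, for some $j\geq 0$, the nodes $ga^i$
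($0\leq i<j$) are complete and spell the label of a path from $q$ to a state that $ga^j$ carries
in $T$.
\item $g$ carries $\ms$ in $\cl(T)$ if and only if, for some $j\geq 0$, each of the nodes $ga^i$
($0\leq i<j$) carries $q_0$ or $\mn$ in $\cl(T)$, and $ga^j$ carries $\ms$ in $T$.
\end{enumerate}
Call $T$ {\em critical} if it clashes or if some node carries $\mf$ in $T$ and $\ms$ in $\cl(T)$. If
$T$ is critical, then $\cl'(T)=G$. Otherwise $\cl'(T)=\cl(T)$.

\paragraph{\bf Upper bounds:}
Let $T=\MT(u)$, where $u$ is given by an SLP, and let $N=|u|+1$. Whether $T$ clashes is an
$\NP$-property. Assume that it does not, and let $g\in T$ be given by an SLP. Both (C1) and (C2) have
the form $\exists j\,(A(j)\wedge\forall i<j:B(i))$, where $B(N)$ is false because $ga^N\notin T$. Let
$i_0$ be the least number for which $B$ fails. The condition says that $A(j)$ holds for some
$j\leq i_0$. This is equivalent to
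\begin{equation}\label{eq:until}
\forall i\leq N\;\bigl(B(i)\vee\exists j\leq i:A(j)\bigr),
\end{equation}
and the values $A(j)$ for $j>i_0$ do not affect the truth of \eqref{eq:until}.

In (C1), $B(i)$ says that $ga^i$ is complete, which is in $\NP$. For $A(j)$ we have to evaluate fixed
$\Sigma_d$-sentences on the word spelled by $g,\ldots,ga^{j-1}$, and we may assume that these nodes
are complete. (The case $j=0$ is in $\NP$.) Write the sentences so that letter predicates occur only
positively. If the innermost quantifier block is existential, express ``position $i$ has the letter
$(c_1,c_2)$'' by the $\NP$-statement that $ga^i$ carries $c_1$ and $c_2$. If it is universal, use the
$\coNP$-statement that $ga^i$ carries no other marker from $\Delta_1\cup\Delta_2$. Both are correct
at complete nodes. So we can take $A\in\Sigma^p_d$, and \eqref{eq:until} shows that (C1) is in
$\Pi^p_{d+1}$. In (C2) we now have $B\in\Pi^p_{d+1}$ and $A\in\NP$. Since $d+1\geq 2$, condition (C2)
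is in $\Pi^p_{d+1}$ as well.

An element belongs to $\cl(T)$ if and only if $T$ clashes, or it belongs to $T$, or it is a marker
leaf provided by (C1) or (C2). This is a $\Pi^p_{d+1}$-property. By Thm.~\ref{thm:MM}, the compressed
word problem for $P_d$ only adds a universal quantifier over prefixes, so it is in $\Pi^p_{d+1}$.

Being critical is a $\Sigma^p_{d+2}$-property. Two words $u,v$ are equal modulo $P'_d$ if and only if
they are equal modulo $P_d$, or $r(u)=r(v)$ and both Munn trees are critical. So the problem for
$P'_d$ is in $\Sigma^p_{d+2}$.

\paragraph{\bf Lower bounds:}
Take an instance of Lemma~\ref{lem:subsetsum} with $k=d+2$. Define the following words over
$\Delta_2\cup\{\Box,\Diamond\}$, where $1\leq j<d$:
\begin{align*}
V_0&=(0')^t\,1'\,(0')^{S-t}, & V_1&=V_0^{2^{\ell_1}},\\
V_{j+1}&=\#_j\,(V_j\,\#_j)^{2^{\ell_{j+1}}}, &
W&=\bigl((V_d\,\Box)^{2^{\ell_{d+1}}}\,\Diamond\bigr)^{2^{\ell_{d+2}}}.
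\end{align*}
Number the positions of $W$ from $0$. The copies of $V_0$ in $W$ correspond, in lexicographic order,
to the assignments $\overline x=(\overline x_{d+2},\ldots,\overline x_1)$. Let $\pos(\overline x)$ be
the position with offset $\sum_j\overline w_j\cdot\overline x_j$ in the copy for $\overline x$. Let
$W'\in\Delta_1^{|W|}$ have the letter $1$ exactly at the positions $\pos(\overline x)$.

The word $W'$ has a small SLP, by an argument from \cite{Loh06}. The function $\pos$ is affine in the
bits $\xi_1,\ldots,\xi_n$ of $\overline x$, listed from the least significant one. Say
$\pos(\overline x)=c+\sum_i\mu_i\xi_i$. It is strictly increasing in the lexicographic order, so
$\mu_i>\mu_1+\cdots+\mu_{i-1}$. Put $X_0=1$ and
$X_i=X_{i-1}\,0^{\mu_i-|X_{i-1}|}\,X_{i-1}$. Then $W'$ is $X_n$, padded with zeros on both sides.

We now attach markers to the line $\{a^i\mid 0\leq i\leq|W|\}$, identifying position $i<|W|$ with the
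node $a^i$. Call the first node of a copy of $V_d\,\Box$ an {\em entry}. Call each of the
$2^{\ell_{d+2}}$ factors $(V_d\,\Box)^{2^{\ell_{d+1}}}\Diamond$ a {\em section}.
\begin{itemize}
\item Each position carries its letter from $W'$, and its letter from $W$ if that lies in $\Delta_2$.
\item Each $\Box$ carries all states that contain the empty word, and each $\Diamond$ carries $\ms$.
\item Each position that is not an entry carries $\mn$, and the first node of each section carries
$\mf$.
\end{itemize}
Let $T$ be the resulting tree. It does not clash. Its markers are described by three words over sets
of markers, each with a small SLP: one obtained from $W'$, one from $W$, and one for $\mn$ and $\mf$.
In each of them, replace every set $Z$ by $e_Za$ and append $a^{-|W|}$. The product $u$ of the three
resulting words satisfies $r(u)=1$ and $\MT(u)=T$, and an SLP for $u$ can be computed in polynomial
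time.

By induction on $j\geq 1$, the nodes of a copy of $V_j$ spell a word from $L_j$ if and only if
$\Phi_j$ holds for the values of $\overline x_{j+1},\ldots,\overline x_{d+2}$ that index this copy.
Only the $\Box$-nodes carry states in $T$, and they are not complete. So by (C1), an entry carries
$q_0$ in $\cl(T)$ if and only if $\Phi_d$ holds for it. By (C2), the first node of a section carries
$\ms$ in $\cl(T)$ if and only if this is true for all entries of the section, i.e., if and only if
$\neg\Phi_{d+1}$ holds for the section.

Therefore $u=u\mz\mz^{-1}$ modulo $P'_d$ if and only if $T$ is critical, which means that
$\Phi_{d+2}$ holds. This proves $\Sigma^p_{d+2}$-hardness. If we take $\ell_{d+2}=0$, there is only
one section, and $u=u\ms\ms^{-1}$ modulo $P_d$ if and only if $\neg\Phi_{d+1}$ holds. This proves
$\Pi^p_{d+1}$-hardness.
\qed
\end{proof}
Our last result shows that the form of the relations matters in Thm.~\ref{thm:special}, even when
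there is only one of them.

\begin{theorem}\label{thm:one-relation}
There is an idempotent presentation $P$ with a single relation such that the compressed word problem
for $\FIM(\{a,b\})/P$ is $\PSPACE$-complete.
\end{theorem}

\begin{proof}
The upper bound holds for all idempotent presentations \cite{Loh11}. Let $d_0,c_0,c_1,m,d_1$ be the
elements $a^iba^{-i}$ for $i=0,1,2,3,4$, in this order. They freely generate a subgroup $H$. Our
relation is
$$
\{d_0m,\;d_1m\}\Rightarrow\{c_0^{-1}m,\;c_1^{-1}m\}.
$$
Consider a true-or-false sentence $\exists\xi_1\forall\eta_1\cdots\exists\xi_n\forall\eta_n\,\psi$
with $n\geq 1$ and $\psi$ in disjunctive normal form, without contradictory terms. Evaluating such
sentences is $\PSPACE$-complete \cite{Papa94}. For an assignment $\alpha$ to an initial segment of
the variables, let $g_\alpha=c_{\xi_1}d_{\eta_1}c_{\xi_2}\cdots\in H$, with one factor for each
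assigned variable. Call $\alpha$ {\em true} if the remaining sentence is true. Let $T$ be the
smallest rooted tree in the Cayley-graph of $H$ that contains $g_\alpha m$ for all total assignments
$\alpha$ satisfying $\psi$. It contains $g_\alpha$ for every true $\alpha$.

For each term of $\psi$, take the SLP with $X_{2n+1}\to mm^{-1}$ and
$X_i\to\prod_x xX_{i+1}x^{-1}$. Here $x$ runs over those of the two letters for the $i$-th variable
that are consistent with the term. Multiplying the words $\eval(X_1)$ for all terms, we get an SLP
for a word $u$ over $\{a,b,a^{-1},b^{-1}\}$ with $r(u)=1$ and $\MT(u)=\hull T$. We claim that
$m\in\cl\hull T$, i.e., $u=umm^{-1}$ modulo $P$, if and only if the sentence is true.

First, $g_\alpha m\in\cl\hull T$ for every true $\alpha$ of even length. This is clear for total
$\alpha$. Otherwise there is an $i$ such that $\alpha i0$ and $\alpha i1$ are true. By downward
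induction, the relation applies at $g_\alpha c_i$ and produces $g_\alpha m$. For the empty
assignment, this gives one direction of the claim.

For the other direction, consider the following tree in the Cayley-graph of $H$:
$$
U=T\cup\{g_\beta c_i^{-1},\;g_\beta c_i^{-1}m\mid\beta\text{ is true and has odd length},\
i\in\{0,1\}\}.
$$
If $\alpha$ has even length and $g_\alpha m\in U$, then $\alpha$ is true. Indeed, either $\alpha$ is
total and satisfies $\psi$, or $g_\alpha=g_\beta c_i^{-1}$ for a true $\beta$, and then
$\beta=\alpha i$. Now suppose that $g$, $gd_0m$, and $gd_1m$ lie in $U$. All $d_j$-edges of $U$
belong to $T$, so $g=g_\beta$ with $\beta$ of odd length. Both $\beta0$ and $\beta1$ are true, hence
so is $\beta$. Therefore $gc_0^{-1}m$ and $gc_1^{-1}m$ lie in $U$.

The set $\widehat U=\{ha^i\mid h\in U,\ 0\leq i\leq 4\}$ is a rooted tree in $\FG(\{a,b\})$, because
$ha^ib=h(a^iba^{-i})a^i$. The exponent sum of $a$ in $ha^i$ is $i$, so $\widehat U\cap H=U$. If
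$g\hull{d_0m,d_1m}\subseteq\widehat U$, then $\widehat U$ contains $g$ and $ga^4$. So $g$ has
exponent sum $0$, and $g$, $gd_0m$, $gd_1m$ lie in $U$. By the previous paragraph, $\widehat U$ is
closed. It contains $\hull T$, and it contains $m$ only if the empty assignment is true. This proves
the claim.
\qed
\end{proof}

\end{document}
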